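\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathbb{P}GL}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{Dense $\PGL$-orbits in products of Grassmannians via castling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Hadian and Zakharov classified the products $\prod_{i=1}^k Gr(d_i;n)$ with $|d_i-d_j|<3$ that contain a dense $\PGL(n)$-orbit. Their statement omits an infinite family of exceptions. We give a short, self-contained proof of the corrected classification, and of their theorem for $k\le 4$, in arbitrary characteristic. The proof uses the castling transform, one determinant and a bound on the variance of the $d_i$.
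\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Three distinct points of $\PP^1$ can be moved to $0$, $1$ and $\infty$, whereas four points have a cross-ratio. Replacing points by linear subspaces leads to the following question, which is attributed to Koll\'ar in \cite{CHZ}.

\begin{pro}
Decide, in terms of $(d_1,\dots,d_k;n)$, whether $\prod_{i=1}^k Gr(d_i;n)$ contains a dense orbit of $\PGL(n)$.
\end{pro}

Counting parameters gives the necessary condition
\begin{equation}\label{e:count}
\sum_{i=1}^k d_i(n-d_i)\le n^2-1.
\end{equation}
Popov \cite[Theorem 3]{Po} showed, in characteristic zero, that this condition is sufficient when the $d_i$ are all equal. The case $k=4$ has been studied by Gelfand and Ponomarev \cite{GP}, Howe and Huang \cite{HH}, and Schwarz and Wehlau \cite{SW}. Coskun, Hadian and Zakharov solved the problem for $k\le4$ in any characteristic \cite[Theorem 5.1]{CHZ}. They then treated the \emph{balanced} case $|d_i-d_j|<3$, where they asserted that \eqref{e:count} suffices unless the vector reduces to a member of a short list \cite[Theorem 7.2]{CHZ}. That list is incomplete.

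\begin{ex}\label{ex:counter}
Five points and a plane in $\PP^5$ depend on $34$ parameters, and $\dim\PGL(6)=35$. In general the points span a hyperplane, which cuts the plane in a line. Five points and a line in $\PP^4$ depend on $26$ parameters, while $\dim\PGL(5)=24$. So there is no dense orbit for $(1,1,1,1,1,3;6)$. Yet this vector satisfies the hypotheses of \cite[Theorem 7.2]{CHZ}, as we check in Remark \ref{r:error}.
\end{ex}

The theorem therefore cannot be proved verbatim. We prove it with the missing family added, as a necessary and sufficient condition (Theorem \ref{t:balanced}), and we deduce the corrected statement in its original formulation (Corollary \ref{c:chz}). On the way we reprove the theorem for $k\le 4$ (Theorem \ref{t:length}). The base field is algebraically closed, of any characteristic. No result of \cite{CHZ} is used.

The argument in \cite{CHZ} rests on a series of reduction lemmas obtained from stabilizer computations, and on their classification for $d_i\le 3$. It treats one, two and three consecutive values of the $d_i$ in turn, each by several cases. Here a single reduction suffices: \emph{replace $n$ by $s=\sum d_i-n$ and discard every $d_i\ge s$}. A variance estimate shows that, up to duality, this lowers $n$ for all balanced vectors with $k\geq5$ satisfying \eqref{e:count}, except one. The remaining exceptions arise at the first step in which an entry is discarded, and they can be read off there.

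This reduction is classical. It is the castling transform of Sato and Kimura \cite{SK}, or a reflection functor \cite{BGP} for the subspace quiver, or the Gale transform of a configuration of subspaces \cite{EP,Hu}. Schwarz and Wehlau \cite{SW} applied castling to four subspaces, and \cite[Lemma 4.9 and Theorem 6.3]{CHZ} are special cases of it. Descending by reflections while keeping track of a quadratic form is the method of Kac \cite{Ka}. Alternation of the two dualities appears in the proof of \cite[Theorem 7.2]{CHZ} and, for tight fusion frames, in \cite{CFMWZ}. The determinant in \S\ref{sec-length} is a semi-invariant of a familiar kind \cite{HH,Sc}. Our contribution is the estimate of \S\ref{sec-numerical}, the resulting short induction, and the corrected list.

\smallskip
\noindent{\bf Organization of the paper:} The reduction is proved in \S\ref{sec-setup} and the estimate in \S\ref{sec-numerical}. We treat at most four subspaces in \S\ref{sec-length} and balanced vectors in \S\ref{sec-balanced}. Examples and a question follow in \S\ref{sec-further}.

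\section{Setup and the main lemma}\label{sec-setup}

A \emph{dimension vector} is a list $\dd=(d_1,\dots,d_k;n)$ of integers with $n\geq1$, $k\geq 0$ and $0<d_i<n$. The order of the entries $d_i$ is immaterial, and exponents denote repetition. We call $k$ the \emph{length}, $D=\sum d_i$ the \emph{total dimension} and $s=D-n$ the \emph{excess}. The \emph{spread} is the largest difference between two entries, and $\dd$ is \emph{balanced} if its spread is at most $2$. Put
$$q(\dd)=n^2-\sum_i d_i(n-d_i)=\sum_i d_i^2-ns .$$
Following \cite{CHZ}, we call $\dd$ \emph{dense} if $\prod Gr(d_i;n)$ has a dense $\PGL(n)$-orbit, \emph{sparse} if it does not, and \emph{trivially sparse} if \eqref{e:count} fails, that is, if $q(\dd)\le0$. A vector of length $0$ is dense. Omitting entries from a dense vector leaves a dense vector.

The \emph{complement} of $\dd$ is $(n-d_1,\dots,n-d_k;n)$. It has the same value of $q$, and its total dimension is $kn-D$. Taking annihilators of subspaces shows that it is dense exactly when $\dd$ is.

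\begin{lemma}[Castling]\label{l:main}
If $s\le0$, then $\dd$ is dense. If $s\ge1$, then $\dd$ is dense if and only if
$$\dd^*=(d_i : d_i<s\,;\ s)$$
is dense.
\end{lemma}

\begin{proof}
We use the following observation three times. Let an algebraic group act on irreducible varieties $Z$ and $Y$. Suppose that a nonempty invariant open subset of $Z$ maps onto $Y$ by an equivariant morphism, each fibre of which lies in one orbit. Then $Z$ has a dense orbit if and only if $Y$ does. Indeed, dense orbits are open \cite[I.1.8]{Bo}. An open orbit in $Z$ maps onto a dense orbit in $Y$, and the preimage of an open orbit in $Y$ is an open orbit in $Z$.

Let $M_m$ be the space of $m\times D$ matrices $A=(A_1|\cdots|A_k)$, where the block $A_i$ has $d_i$ columns. Let $H=\prod GL(d_i)\subset GL(D)$, and let $GL(m)\times H$ act by $A\mapsto gAh^{-1}$. On the open set where all blocks have maximal rank, taking their column spaces gives a surjection onto $\prod Gr(\min(d_i,m);m)$ whose fibres are $H$-orbits. The factors with $d_i\ge m$ are points. Hence
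\begin{equation}\label{e:matrix}
M_m\text{ has a dense orbit}\iff (d_i : d_i<m\,;\ m)\text{ is dense}.
\end{equation}
If $s\le0$, the matrices of rank $D$ form a dense orbit in $M_n$, and we are done.

Let $s\ge1$. A matrix of rank $n$ in $M_n$ is determined up to $GL(n)$ by its kernel, an arbitrary point of $Gr(s;D)$. A matrix of rank $s$ in $M_s$ is determined up to $GL(s)$ by its row space, again an arbitrary point of $Gr(s;D)$. The two resulting actions of $H$ on $Gr(s;D)$ differ by the automorphism $h\mapsto{}^th^{-1}$ of $H$, so they have the same orbits. Thus $M_n$ has a dense orbit if and only if $M_s$ does. Now apply \eqref{e:matrix} with $m=n$ and $m=s$.
\end{proof}

In particular, every vector of excess at most $1$ is dense. Since $(1^a;n)$ is trivially sparse for $a\ge n+2$, taking complements gives, for $n\geq 2$,
\begin{equation}\label{e:hyperplanes}
((n-1)^a;n)\text{ is sparse}\iff a\ge n+2 .
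\end{equation}
Entries equal to $s$ contribute nothing to $\sum d_i(s-d_i)$. Therefore
\begin{equation}\label{e:q}
q(\dd^*)=s^2-\sum_i d_i(s-d_i)=q(\dd)\qquad\text{if all }d_i\le s .
\end{equation}

\begin{defi}
If all $d_i<s$, so that no entry is discarded and $\dd^{**}=\dd$, we call $\dd\mapsto\dd^*$ a \emph{castling move}. Two vectors are \emph{equivalent} if they are joined by a sequence of castling moves and complements.
\end{defi}

Equivalence preserves density, length, spread and $q$.

\section{A numerical lemma}\label{sec-numerical}

Castling lowers $n$ when $D<2n$, and it does so after complementing when $D>(k-2)n$. The range in between contains almost nothing.

\begin{lemma}\label{l:num}
Let $\dd$ be balanced, with $k\ge5$, $q(\dd)\geq1$ and $2n\le D\le(k-2)n$. Then $\dd$ is $(1^3,3^2;4)$ or its complement $(1^2,3^3;4)$.
\end{lemma}

\begin{proof}
Let $x=D/k$ be the mean of the entries. They lie in an interval of length $2$, so their variance is at most $1$. Both $x$ and $n-x$ are at least $2n/k$. Hence
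$$n^2-1\ \ge\ \sum_i d_i(n-d_i)\ =\ kx(n-x)-\sum_i(d_i-x)^2\ \ge\ 2n\Big(n-\frac{2n}{k}\Big)-k,$$
which rearranges to $(k-4)n^2\le k(k-1)$. Each term $d_i(n-d_i)$ is at least $n-1$, so we also have $n\ge k-1$. Together these give $(k-4)(k-1)\le k$. Thus $k=5$, and then $n=4$. Now $\sum d_i(4-d_i)\le15$ forces every entry to be $1$ or $3$, and $8\le D\le12$ leaves the two stated vectors.
\end{proof}

\section{Dimension vectors with small length}\label{sec-length}

\begin{thm}[{\cite[Theorem 5.1]{CHZ}}]\label{t:length}
A vector of length $k\le4$ is sparse if and only if $k=4$ and $D=2n$.
\end{thm}

\begin{proof}
Suppose that $k\le3$, or that $k=4$ and $D\ne2n$. We prove density by induction on $n$. After complementing if necessary, $D<2n$, that is, $s<n$. By Lemma \ref{l:main} we may assume $s\geq1$ and pass to $\dd^*$. This vector has length at most $3$, or has length $4$ and total dimension $n+s\ne2s$. It is dense by induction.

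Now let $k=4$ and $D=2n$. To $A\in M_n$ attach the polynomial
$$F_A(t_1,\dots,t_4)=\det\begin{pmatrix}A_1&A_2&A_3&A_4\\ t_1A_1&t_2A_2&t_3A_3&t_4A_4\end{pmatrix}.$$
The action of $(g,h)$ multiplies $F_A$ by $(\det g)^2(\det h)^{-1}$. If $M_n$ had a dense orbit, all the $F_A$ would therefore be scalar multiples of one polynomial. By \eqref{e:matrix}, it suffices to find two that are linearly independent.

Split the $2n$ columns into $n$ pairs, and let both columns of the $j$th pair be the $j$th standard basis vector. The determinant then breaks into $2\times 2$ blocks, so $F_A=\pm\prod(t_a-t_b)$, where $a$ and $b$ label the blocks $A_a$, $A_b$ containing the two columns of a pair. Set aside one column from each of $A_1,\dots,A_4$. List the other $2n-4$ columns in order, and pair the $j$th with the $(j+n-2)$th. Since $d_i-1\le n-2$, each such pair meets two different blocks, so these pairs contribute a nonzero factor $P$. Pairing the last four columns in two ways gives
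$$\pm P\,(t_1-t_2)(t_3-t_4)\qquad\text{and}\qquad\pm P\,(t_1-t_3)(t_2-t_4),$$
which are linearly independent.
\end{proof}

\section{The balanced case}\label{sec-balanced}

\begin{thm}\label{t:balanced}
Let $\dd$ be balanced and not trivially sparse. Then $\dd$ is sparse if and only if it is equivalent to one of the following:
\begin{enumerate}
\item[(A)] a vector of length $4$ with $D=2n$;
\item[(B)] $(1^3,3^2;4)$;
\item[(C)] $(1^2,2^2,3^c;3c+3)$ with $c\ge1$;
\item[(D)] $((s-1)^a,s^b,(s+1)^c;n)$ of excess $s\geq2$, with $a\ge s+2$, $b\geq0$, $c\ge1$.
\end{enumerate}
\end{thm}

Note that a vector equivalent to one of type (A) is itself of type (A), and that types (B), (C) and (D) have spread exactly $2$.

\begin{proof}
The listed vectors are sparse. For (A) this is Theorem \ref{t:length}. The vector (B) contains $(1^2,3^2;4)$, which is of type (A). For (C) we have $\dd^*=(1^2,2^2;3)$, again of type (A). For (D) we have $\dd^*=((s-1)^a;s)$, and \eqref{e:hyperplanes} applies.

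Conversely, let $\dd$ be sparse. We use induction on $n$. If $k\le4$, then $\dd$ is of type (A) by Theorem \ref{t:length}. If $k\ge5$, Lemma \ref{l:num} shows that, after complementing if necessary, either $\dd$ is (B) or $D<2n$. In the latter case $2\le s<n$ and $\dd^*$ is sparse, by Lemma \ref{l:main}. Compare $s$ with the largest entry $t$ of $\dd$.

$\bullet$ If $t<s$, then $\dd$ is equivalent to $\dd^*$, and we conclude by induction.

$\bullet$ If $t>s$, then all entries are at least $s-1$, so $\dd^*=((s-1)^a;s)$. By \eqref{e:hyperplanes}, $a\ge s+2$. In particular $s-1$ is an entry, so $t=s+1$ and $\dd$ is of type (D).

$\bullet$ If $t=s$, then $\dd^*=((s-2)^a,(s-1)^b;s)$ has spread at most $1$, and $q(\dd^*)\ge1$ by \eqref{e:q}. By induction $\dd^*$ is of type (A). Thus $a+b=4$ and $a=2s-4$, so $\dd^*$ is $(1^4;2)$, $(1^2,2^2;3)$ or $(2^4;4)$. The first and last have $q=0$. Hence $s=3$ and $\dd$ is of type (C).
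\end{proof}

Vectors of spread at most $1$ can only be exceptional through (A). This gives the following statement, which contains Popov's theorem in type $A$ and is the case of \cite[Theorem 7.2]{CHZ} quoted in \cite{CG}.

\begin{cor}
A vector of spread at most $1$ is dense if and only if it is neither trivially sparse nor of the form $((t-1)^2,t^2;2t-1)$. \qed
\end{cor}

It remains to match Theorem \ref{t:balanced} with the formulation in \cite{CHZ}, which permits fewer moves. There, $\dd$ \emph{reduces} to any vector obtained from it by repeatedly complementing and replacing $n$ by $s$. The second operation is allowed only under the hypotheses of \cite[Lemma 4.9]{CHZ}, which say that for some $i\neq j$,
\begin{equation}\label{e:restricted}
d_i,\,d_j\ \le\ s\ <\ d_i+d_j\ <\ n .
\end{equation}

\begin{cor}\label{c:chz}
Let $\dd$ be balanced and not of type {\rm(A)}. Suppose that it does not reduce to $(1^3,3^2;4)$, to $(1^3,3^2;5)$, or to a vector of type {\rm(C)} or {\rm(D)}. Then $\dd$ is dense if and only if it is not trivially sparse.
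\end{cor}

\begin{proof}
Suppose $\dd$ is sparse and $q(\dd)\geq1$, so that $k\ge5$. The proof of Theorem \ref{t:balanced} carries $\dd$ to type (B), (C) or (D) by complements and castling moves with $s<n$. It is enough to show that each such move $\mathbf e\mapsto\mathbf e^*$ satisfies \eqref{e:restricted}, unless $\mathbf e=(1^3,3^2;5)$.

The vector $\mathbf e^*$ has total dimension $n+s>2s$, so Lemma \ref{l:num} leaves two possibilities. The first is $n+s>(k-2)s$. Then $n>2s$ and the mean entry exceeds $s/2$, so the two largest entries satisfy \eqref{e:restricted}. The second is that $\mathbf e$ is $(1^3,3^2;5)$ or $(1^2,3^3;7)$, and the latter satisfies \eqref{e:restricted} with $d_i=d_j=3$.
\end{proof}

\begin{rem}\label{r:error}
The statement of \cite[Theorem 7.2]{CHZ} is Corollary \ref{c:chz} with the family (D) replaced by its single member $(1^4,3;5)$. That version fails for all the vectors
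$$(1^a,3^c;\,n),\qquad n=a+3c-2\ge6,\qquad 4\le a\le3c+3,$$
including the one in Example \ref{ex:counter}. They are of type (D) with $s=2$, hence sparse, and they have $q=3c+4-a\geq1$. Neither they nor their complements satisfy \eqref{e:restricted}, so they reduce to nothing on the original list.

The gap is in case (ii) of the original proof, for $r=1$. There $(1^5,3;6)$ is sent to $(1^5,2;5)$, which is trivially sparse, contrary to what is claimed. The separate analysis of vectors with entries at most $3$ in \cite[\S6]{CHZ} does recognize these vectors as sparse.
\end{rem}

\section{Further examples and questions}\label{sec-further}

The proof of Theorem \ref{t:balanced} is also a procedure for testing a given balanced vector: complement when $D>kn/2$, castle, and repeat.

\begin{ex}
Alternating castling and complementation gives
\begin{align*}
(3,5^5;22)&\to(3,5^5;6)\to(1^5,3;6)\to(1^5;2),\\
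(4,5^5;23)&\to(4,5^5;6)\to(1^5,2;6).
\end{align*}
The first vector is sparse, although it has $q=2$. The second is dense, because $(1^5,2;6)$ has excess $1$.
\end{ex}

Vectors with entries at most $3$ are balanced, so Theorem \ref{t:balanced} covers them. We have not redone the tables in \cite[\S6]{CHZ} for entries up to $4$, but the method extends to any bounded spread $w$. The variance is then at most $w^2/4$, and the proof of Lemma \ref{l:num} gives
$$(k-4)n^2\le k\Big(\frac{kw^2}{4}-1\Big),\qquad n\geq k-1 .$$
For fixed $w$, these inequalities have finitely many solutions with $k\ge5$. So Theorem \ref{t:length} and Lemma \ref{l:main} reduce the problem for spread at most $w$ to finitely many vectors. An individual vector can be tested by computing its canonical decomposition \cite{DW}, but a uniform answer would be preferable.

\begin{pro}
Describe explicitly the dense vectors with $k\geq5$ and $2n\le D\le(k-2)n$.
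\end{pro}

\end{document}
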